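\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\ }%
{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof\ }}%
{\end{trivlist}}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\GGT}{\mathrm{GGT}}

\begin{document}

\title{A Short Proof that the Guarded Graph Tautologies\\
are Easy for Pool Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonet and Buss that the guarded
graph tautologies $\GGT_n$ have polynomial size pool resolution
refutations, even if degenerate inferences are forbidden and only input
lemmas may be learned. We unfold St{\aa}lmarck's refutation of the
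unguarded formulas to a fixed depth and relabel its leaves. This also
lowers the size bound from $O(n^6)$ to $O(n^4)$ for pool resolution, and
from $O(n^7)$ to $O(n^5)$ for pool resolution with input lemmas.
\end{abstract}

\section{Introduction}

A SAT solver that combines DPLL search with clause learning and restarts
can simulate general resolution~\cite{BKS,PD}. To study what such a solver
can do without restarts, Van Gelder~\cite{VG} introduced pool resolution,
and Buss, Hoffmann and Johannsen~\cite{BHJ} introduced regular resolution
trees with input lemmas. A proof in these systems is a regular tree whose
leaves may reuse clauses derived further to the left.

Both systems simulate regular resolution. Formulas that are hard for
regular resolution but easy for general resolution are therefore natural
test cases. Alekhnovich, Johannsen, Pitassi and Urquhart~\cite{AJPU} found
two such families, the guarded graph tautologies $\GGT_n$ and the Stone
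tautologies. Bonet and Buss~\cite{BB} proved that $\GGT_n$ has polynomial
size pool refutations, and that ordinary resolution inferences and input
lemmas suffice. Their journal paper with Johannsen~\cite{BBJ} also treats
guarded pebbling formulas. Buss and Ko{\l}odziejczyk~\cite{BK} obtained
the corresponding upper bounds for the Stone tautologies.

The only earlier proof for $\GGT_n$ that we know of is the one in
\cite{BB,BBJ}. It maintains a partial refutation whose open leaves describe
bipartite partial orders, and it tries to close each leaf with a version
of St{\aa}lmarck's refutation~\cite{St} adapted to that order. When a guard
gets in the way, it branches to learn a transitivity clause, and several
further derivations turn the new leaves back into bipartite partial orders.
A count of the learned clauses shows that the process ends. A separate
transformation from~\cite{BHJ} then produces input lemmas.

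The present paper shows that all of these steps can be dropped. We unfold
St{\aa}lmarck's refutation into a tree, cut the tree off at a fixed depth,
and relabel the leaves. Each transitivity clause occurs at many leaves,
and it is learned at the first one below which its guard is not resolved
on. If it is missed at two particular leaves, then its guard is resolved on
along both branches. These branches have so few variables in common that
such a guard does no harm.

Several ingredients come from earlier work. The unguarded refutation is
St{\aa}lmarck's; see also Bonet and Galesi~\cite{BG}. The three ways of
handling a transitivity leaf are the easy cases (i)--(iii) of~\cite{BB},
which is also the source of the sets $v^+$ and of the practice of passing
extra literals down the tree. Repeating a derivation until it becomes an
input derivation is an idea from~\cite{BHJ}. It is used again in~\cite{BK},
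where clauses are also learned on the side branches of a fixed skeleton.
What is new here is the unfolding to a fixed depth and the comparison of
two branches in Claim~\ref{GuardClaim}. Together they remove the need for
the difficult case~(iv) of~\cite{BB}.

Section~\ref{PrelimSect} defines the proof systems and the formulas, and
states the two theorems. Section~\ref{ProofSect} proves both by one
construction, without appeal to any outside result. The paper~\cite{BB}
contains a further theorem, on greedy, unit-propagating search, which we
do not treat.

\section{Preliminaries and main results}\label{PrelimSect}

Clauses are sets of literals, written as disjunctions, and $\Box$ is the
empty clause. The only inference we use is ordinary resolution: from
clauses $A$ and~$B$ with $x\in A$, $\overline x\notin A$,
$\overline x\in B$ and $x\notin B$, infer
$(A\setminus\{x\})\cup(B\setminus\{\overline x\})$. We call $x$ the
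{\em pivot literal} of the premise~$A$, and $\overline x$ the pivot literal
of~$B$. Proof trees are ordered from left to right and have their root at
the bottom. The {\em size} of a tree is its number of nodes. A tree is
{\em regular} if no branch resolves twice on the same variable.

\begin{definition}
A {\em pool refutation} of a set of clauses~$F$ is a regular resolution
tree with root~$\Box$ in which each leaf is a clause of~$F$ or a
{\em lemma}. A lemma is a copy of a clause that comes earlier in postorder,
that is, at a node to the left of the leaf. It is an {\em input lemma} if
the earlier clause is the conclusion of a subtree in which every inference
has a leaf among its premises.
\end{definition}

These are the definitions used in~\cite{BB}. In the terminology
of~\cite{BHJ}, pool refutations are regRTL refutations, and those with only
input lemmas are regRTI refutations.

\begin{definition}
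Let $v$ be a node in a regular tree-like refutation. The {\em context}
$v^+$ is the set of pivot literals of the nodes on the path from $v$ to the
root, including $v$ and excluding the root.
\end{definition}

Thus a variable occurs in $v^+$ exactly when it is resolved on below~$v$.
By regularity, $v^+$ contains no complementary literals. The clause at~$v$
is a subset of~$v^+$, since each of its literals must be resolved away
before the root is reached.

Let $n\ge 4$ and $[n]=\{0,\ldots,n-1\}$. There is one variable for each
pair of distinct {\em indices} $i,j\in[n]$. Its two literals are written
$x_{i,j}$ and $x_{j,i}$, so that $\overline x_{i,j}=x_{j,i}$. We read
$x_{i,j}$ as ``$i$ precedes~$j$''.

\begin{definition}
The {\em graph tautology} $\GT_n$ consists of the clauses
\[
\alpha_k ~:=~ \bigvee_{j\ne k} x_{j,k}
\qquad\mbox{and}\qquad
T_{i,j,k} ~:=~ x_{j,i}\lor x_{k,j}\lor x_{i,k},
\]
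for $k\in[n]$ and for distinct $i,j,k\in[n]$, respectively. The clauses
$T_{i,j,k}$ are the {\em transitivity clauses}. To form the {\em guarded
graph tautology} $\GGT_n$, choose for each transitivity clause~$T$ a
variable~$g$ not occurring in~$T$, called its {\em guard}, and replace $T$
by the two clauses $T\lor g$ and $T\lor\overline g$.
\end{definition}

For a suitable choice of guards, regular refutations of $\GGT_n$ have
exponential size~\cite{AJPU}. The following upper bounds hold for every
choice of guards.

\begin{theorem}\label{PoolThm}
$\GGT_n$ has a pool refutation of size $O(n^4)$.
\end{theorem}

\begin{theorem}\label{InputThm}
$\GGT_n$ has a pool refutation of size $O(n^5)$ in which all lemmas are
input lemmas.
\end{theorem}

These are Theorems 1 and~2 of~\cite{BB}, where the bounds obtained are
$O(n^6)$ and $O(n^7)$. By~\cite{BHJ}, a regRTI refutation can be simulated
with polynomial overhead by a non-greedy DPLL search with clause learning
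and no restarts. So, as in~\cite{BB}, Theorem~\ref{InputThm} gives such a
search of polynomial length for $\GGT_n$.

\section{Proof of main theorem}\label{ProofSect}

We begin by cutting St{\aa}lmarck's refutation of $\GT_n$ into pieces. For
$i<k$, let
\[
B_{i,k} ~:=~ x_{i,k}\ \lor \bigvee_{j<k,\ j\ne i} x_{j,i}.
\]
This says that if $i$ precedes all the other members of $\{0,\ldots,k-1\}$,
then it precedes~$k$. Every variable of $B_{i,k}$ has $i$ as one index, and
its other index is at most~$k$.

\begin{definition}
The {\em comb} $Q_{i,k}$ is the following derivation of $B_{i,k}$. It
starts with $\alpha_k$, and the current clause is always the left premise.
\begin{enumerate}
\item For $\ell=n-1,n-2,\ldots,k+1$, resolve with $B_{k,\ell}$ on
$x_{\ell,k}$. The literals of $B_{k,\ell}$ other than $x_{k,\ell}$ are
already present, so this just removes $x_{\ell,k}$. What remains at the end
is $\bigvee_{j<k}x_{j,k}$.
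\item For each $j<k$ with $j\ne i$, in increasing order, resolve with
$T_{i,j,k}$ on $x_{j,k}$. The literal $x_{i,k}$ is already present, so this
just replaces $x_{j,k}$ by $x_{j,i}$. The result is $B_{i,k}$.
\end{enumerate}
The comb $Q_0$ consists of step~1 for $k=0$, and it derives~$\Box$.
\end{definition}

Next we stack copies of the combs to form a tree. An {\em address} of
{\em depth} $t\ge1$ is an increasing sequence $(0,a_1,\ldots,a_t)$ of
members of~$[n]$.

\begin{definition}
For $d\ge 3$, the tree $S_d$ is built as follows. Start with $Q_0$, and
give its premise $B_{0,\ell}$ the address $(0,\ell)$. Whenever a node has
an address $(\ldots,i,k)$ of depth at most~$d$, derive its clause $B_{i,k}$
by a new copy of $Q_{i,k}$, and give the premise $B_{k,\ell}$ of this copy
the address $(\ldots,i,k,\ell)$.
\end{definition}

Every address of depth at most $d+1$ belongs to exactly one node, and we
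name these nodes by their addresses. The leaves of $S_d$ are clauses
$\alpha_k$, transitivity clauses, and the nodes of depth $d+1$. We call the
latter {\em $B$-leaves}.

\begin{lemma}\label{TreeLm}
The tree $S_d$ is regular and has the following properties.
\begin{enumerate}
\item[\rm (a)] The context of the node $(0,a_1,\ldots,a_t)$ is
$B_{0,a_1}\cup B_{a_1,a_2}\cup\cdots\cup B_{a_{t-1},a_t}$.
\item[\rm (b)] If the address $w$ has a larger entry than the address $u$
at the first position where they differ, then the subtree at~$w$ lies to
the left of the subtree at~$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $Q_{i,k}$, the pivot literals on the path from $B_{k,\ell}$ to the
conclusion are $x_{k,\ell}$ and the literals $x_{j,k}$ with $j<\ell$ and
$j\ne i,k$. These are all the literals of $B_{k,\ell}$ except $x_{i,k}$,
and $x_{i,k}$ belongs to $B_{i,k}$. In $Q_0$, the pivot literals on the
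path from $B_{0,\ell}$ are exactly the literals of $B_{0,\ell}$. This
gives~(a) by induction on~$t$.

The comb at $u=(\ldots,i,k)$ resolves once on each variable $x_{j,k}$ with
$j\ne i,k$. By~(a), the only variable with index~$k$ that is resolved on
below~$u$ is $x_{i,k}$. Since $Q_0$ is regular too, $S_d$ is regular.
Part~(b) holds because each comb uses its premises $B_{k,\ell}$, from left
to right, in decreasing order of~$\ell$.
\qed
\end{proof}

We shall add literals to some of the leaves. This is safe as long as the
literals come from the context. Write $C_v$ for the clause at the node~$v$
of~$S_d$.

\begin{lemma}\label{AddLm}
Let $u$ be a node of $S_d$. Suppose that each leaf~$v$ of the subtree
at~$u$ is given a new clause $C'_v$ with
\begin{equation}\label{SandwichEq}
C_v\subseteq C'_v\subseteq v^+ .
\end{equation}
Then all inferences of the subtree can still be performed, with the same
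pivot literals. The resulting clause $C'_u$ satisfies
$C_u\subseteq C'_u\subseteq u^+$, and each literal of $C'_u\setminus C_u$
lies in $C'_v\setminus C_v$ for some leaf~$v$ of the subtree.
\end{lemma}

\begin{proof}
Use induction on the subtree. Let $u$ have children $v$ and~$w$, with pivot
literals $x$ and~$\overline x$. Since $C_v\subseteq C'_v\subseteq v^+$, the
clause $C'_v$ contains~$x$ and not~$\overline x$. Likewise $C'_w$
contains~$\overline x$ and not~$x$. Their resolvent $C'_u$ contains~$C_u$.
It is a subset of~$u^+$ because $v^+=u^+\cup\{x\}$ and
$w^+=u^+\cup\{\overline x\}$. Any literal of $C'_u\setminus C_u$ lies in
$C'_v\setminus C_v$ or in $C'_w\setminus C_w$.
\qed
\end{proof}

\begin{proof} of Theorem~\ref{PoolThm}.
Fix $d\ge3$. We turn $S_d$ into a pool refutation of $\GGT_n$ by changing
its leaves. The clauses $\alpha_k$ are left alone.

First go through the transitivity leaves from left to right. Let the
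leaf~$v$ have clause~$T$, with guard~$g$.
\begin{enumerate}
\item[(i)] If $T$ was derived by case~(iii) at an earlier leaf, keep $T$ as
a lemma.
\item[(ii)] Otherwise, if $g$ or $\overline g$ is in $v^+$, add that
literal to~$T$. This gives a clause of $\GGT_n$.
\item[(iii)] Otherwise, derive $T$ from $T\lor g$ and $T\lor\overline g$.
Since $g$ is not resolved on below~$v$, this preserves regularity.
\end{enumerate}
In each case the new clause at~$v$ satisfies~(\ref{SandwichEq}). The next
claim is the key to the proof.

\begin{claim}\label{GuardClaim}
Suppose that case~{\rm (ii)} applies to the premise $T$ of the comb at
$(0,h,i,k)$. Then the guard $g$ of~$T$ either is resolved on below $T$
within $Q_{i,k}$, or occurs in $B_{0,h}\cup B_{i,k}$.
\end{claim}

To prove the claim, consider the copy of $Q_{i,k}$ at $(0,i,k)$. It lies to
the left of $(0,h,i,k)$ by Lemma~\ref{TreeLm}(b). As $T$ has not yet been
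derived, case~(ii) applied to $T$ in that copy as well. So if $g$ is not
resolved on below $T$ within $Q_{i,k}$, then it occurs in the contexts of
both $(0,i,k)$ and $(0,h,i,k)$. These are
\[
B_{0,i}\cup B_{i,k}
\qquad\mbox{and}\qquad
B_{0,h}\cup B_{h,i}\cup B_{i,k}.
\]
Suppose $g$ does not occur in $B_{i,k}$. The first context shows that $g$
has $0$ as an index. The only such variable in $B_{h,i}$ is $x_{0,h}$,
which also occurs in $B_{0,h}$. Hence the second context shows that $g$
occurs in $B_{0,h}$. This proves the claim.

\medskip
Now go through the $B$-leaves from left to right, recomputing the clauses
of the tree along the way. In the addresses below, the dots stand for the
same $d-3$ entries throughout. The rule is:
\begin{quote}
The $B$-leaf $(0,h,\ldots,i,k,\ell)$ becomes a lemma, namely a copy of the
new clause at the node $(0,h,\ldots,k,\ell)$.
\end{quote}
To justify this, we show by induction from left to right that, for every
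node $u=(0,h,\ldots,i,k)$ of depth~$d$, the leaves of its comb
satisfy~(\ref{SandwichEq}) and
\begin{equation}\label{InvariantEq}
B_{i,k}~\subseteq~C'_u~\subseteq~B_{0,h}\cup B_{i,k}.
\end{equation}

Let $v=(0,h,\ldots,i,k,\ell)$ be a $B$-leaf of the comb at~$u$. The node
$(0,h,\ldots,k,\ell)$ has depth~$d$, and it lies to the left of~$u$ because
$k>i$. Its new clause is therefore available as a lemma. By the induction
hypothesis and Lemma~\ref{TreeLm}(a),
\[
B_{k,\ell}~\subseteq~C'_v~\subseteq~B_{0,h}\cup B_{k,\ell}~\subseteq~v^+ .
\]
Thus (\ref{SandwichEq}) holds at all leaves of the comb, and
Lemma~\ref{AddLm} gives $B_{i,k}\subseteq C'_u\subseteq u^+$.

Let $y\in C'_u\setminus B_{i,k}$. By Lemma~\ref{AddLm}, $y$ was added at a
leaf of the comb. If that is a $B$-leaf, then $y\in B_{0,h}$ by the last
display. Otherwise $y$ is $g$ or~$\overline g$, added by case~(ii) to a
clause~$T$ with guard~$g$. Then case~(ii) also applied to $T$ in the comb
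at $(0,h,i,k)$, since that node either is~$u$ or lies to the left of~$u$.
As $y\in u^+$, regularity implies that $g$ is not resolved on within
$Q_{i,k}$. So by Claim~\ref{GuardClaim}, one of $y$ and~$\overline y$ is in
$B_{0,h}\cup B_{i,k}$. It must be~$y$, because this set is contained
in~$u^+$ and $\overline y\notin u^+$. This proves~(\ref{InvariantEq}).

Every leaf of $S_d$ now satisfies~(\ref{SandwichEq}). By Lemma~\ref{AddLm},
applied at the root, all inferences are correct and the last clause
is~$\Box$. The tree is regular, and each of its leaves is a clause of
$\GGT_n$ or a lemma. It is therefore a pool refutation. It has $O(n^d)$
combs, each of size $O(n)$ even after the uses of case~(iii). Its size is
thus $O(n^{d+1})$, and $d=3$ gives the theorem.
\qed
\end{proof}

For input lemmas, it is enough to unfold one level further.

\begin{proof} of Theorem~\ref{InputThm}.
Take $d=4$ in the construction above, so that the size is $O(n^5)$. The
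lemmas of case~(i) are input lemmas, since each is derived in one step from
two clauses of $\GGT_n$. Every other lemma is the conclusion of a comb at a
node $u=(0,h,e,i,k)$ of depth~$4$. Every inference of this comb has a leaf
as its right premise, provided case~(iii) is never used in the comb.

Suppose case~(iii) were used there, at a leaf~$v$ with clause~$T$ and
guard~$g$. Then $T$ was not derived earlier, so case~(ii) applied to $T$ in
the comb at $(0,h,i,k)$, which lies to the left of~$u$. By
Claim~\ref{GuardClaim}, $g$ is resolved on below $T$ within $Q_{i,k}$, or
it occurs in $B_{0,h}\cup B_{i,k}\subseteq u^+$. In either event $g$ occurs
in~$v^+$, contrary to the condition for case~(iii). Hence all lemmas are
input lemmas.
\qed
\end{proof}

\end{document}
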